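\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[A short proof of a Wolff-Denjoy theorem]{A short proof of the Wolff-Denjoy theorem on domains with the $f$-property in $\mathbb C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Wolff-Denjoy-type theorem of Khanh and Thu for domains of finite and infinite type, under a weaker integrability condition. The proof needs no peak functions, horospheres or geodesics, and it quotes no boundary estimate for the Kobayashi metric.
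\end{abstract}
\maketitle

\section{Introduction}

The iteration of a fixed-point-free holomorphic self-map of the unit disk $\Delta$ is described by the following classical result.

\begin{theorem*}[Wolff-Denjoy \cite{Wolff,Denjoy}, 1926]
If a holomorphic map $\phi:\Delta\to\Delta$ fixes no point, then its iterates $\phi^m$ tend locally uniformly to a constant of modulus one.
\end{theorem*}

In several variables one asks whether every compactly divergent sequence of iterates tends to a single boundary point. This can fail even on smooth bounded convex domains \cite{BO}. It is known to hold on, among others,
\begin{itemize}
\item the ball and strongly convex domains (see \cite{Herve,A88});
\item strongly pseudoconvex domains (see \cite{A91,Huang});
\item Kobayashi complete pseudoconvex domains with a suitable $f$-property (see \cite{KT});
\item taut Goldilocks domains and taut visibility domains (see \cite{BZ,BM}).
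\end{itemize}
The purpose of this note is to give a short, self-contained proof of the third result, which is due to Khanh and Thu. We obtain it in the following form (the terms are explained below).

\begin{theorem}\label{main}
Let $\Om\subset\C^n$ be a bounded domain with $C^2$-smooth boundary such that
\begin{enumerate}
\item[(i)] $\Om$ has the $f$-property, where $\displaystyle\int_e^\infty\frac{d\alpha}{\alpha f(\alpha)}<\infty$; and
\item[(ii)] $\Om$ is complete for the Kobayashi distance.
\end{enumerate}
Let $\phi:\Om\to\Om$ be holomorphic with $\{\phi^m\}$ compactly divergent. Then there is a point $x\in\partial\Om$ such that $\phi^m\to x$ uniformly on compact subsets of $\Om$.
\end{theorem}

In \cite[Theorem 1]{KT} it is assumed in addition that $\Om$ is pseudoconvex and that $\int_1^\infty\frac{\ln\alpha}{\alpha f(\alpha)}d\alpha<\infty$. Since $\ln\alpha\ge1$ for $\alpha\ge e$, Theorem~\ref{main} contains that result. We prove it in Section~\ref{s3}, after two short lemmas in Section~\ref{s2}.

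Compact divergence means that, for any compact sets $E,E'\subset\Om$, we have $\phi^m(E)\cap E'=\emptyset$ for all large $m$. The $f$-property is the following condition from \cite{Kha,KT}, in which $\delta_\Om(z)$ denotes the Euclidean distance from $z$ to $\partial\Om$.

\begin{definition}\label{d1}
Let $f:(1,\infty)\to(0,\infty)$ be measurable. The domain $\Om$ has the \emph{$f$-property} if there are constants $c_1,c_2>0$ and, for every small $\eta>0$, a plurisubharmonic function $\psi_\eta\in C^2(\Om)$ such that
\begin{enumerate}
\item[(i)] $|\psi_\eta|\le1$ on $\Om$;
\item[(ii)] on the strip $S_\eta=\{z\in\Om:\delta_\Om(z)<\eta\}$ one has $|D\psi_\eta|\le c_2\eta^{-1}$ and
$$\sum_{j,l=1}^n\frac{\partial^2\psi_\eta}{\partial z_j\partial\bar z_l}X_j\bar X_l\ge c_1f(\eta^{-1})^2|X|^2\qquad\text{for all }X\in\C^n.$$
\end{enumerate}
\end{definition}

We shall not use the gradient bound, nor any monotonicity of $f$.

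Let us compare the proof with the earlier ones. Khanh and Thu start from Khanh's lower bound for the Kobayashi metric \cite{Kha}, which rests on the construction of bumping functions and then of plurisubharmonic peak functions. They go on to estimate geodesics, prove $F$-convexity, and apply Abate's method of horospheres. These later steps can be replaced by the visibility theory of Bharali and Zimmer \cite{BZ}, which needs only tautness in place of completeness. That theory, however, takes a lower bound for the Kobayashi metric as a hypothesis, so the first step remains.

Our simplification is to measure the position of an analytic disk by the \emph{Kobayashi} distance from its center to a base point, rather than by the Euclidean distance from its center to the boundary. When this distance is large, the triangle inequality forces the whole subdisk of radius $1/2$ into a thin strip $S_\eta$. One mean value inequality, involving the single function $\psi_\eta$, then bounds the derivative of the disk (Lemma~\ref{disk}). This replaces all of \cite{Kha}, and it is the only step for which we claim novelty.

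The other ideas are borrowed. Bounding derivatives of disks by means of plurisubharmonic functions goes back to Diederich and Forn\ae ss \cite{DF} and Sibony \cite{Sib}, and a mean value argument on disks is also the last step in \cite{Kha}. Section~\ref{s3} adapts Karlsson's treatment of nonexpanding maps. It merges into one computation his use of record times \cite{K01} and his length estimate for Floyd-type boundaries \cite{K03}, \cite[Lemma 36]{K05}. Versions of that estimate also appear in \cite{KT,BZ}.

The weaker condition (i) admits more domains of infinite type. For instance, as recalled in \cite[Section 1]{KT}, the ellipsoid
\begin{equation}\label{ellipsoid}
\Big\{z\in\C^n:\sum_{j=1}^n\exp\big(-|z_j|^{-\alpha_j}\big)<e^{-1}\Big\},\qquad \alpha_j>0,
\end{equation}
is Kobayashi complete and has the $f$-property with $f(t)=(\ln t)^{1/\max_j\alpha_j}$. Thus Theorem~\ref{main} has the following consequence.

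\begin{corollary}
The conclusion of Theorem~\ref{main} holds in each of these cases:
\begin{enumerate}
\item[(a)] $\Om$ is bounded, $C^2$-smooth and Kobayashi complete, and has the $f$-property with $f(t)=(\ln t)^p$ for some $p>1$;
\item[(b)] $\Om$ is the ellipsoid \eqref{ellipsoid} with $\max_j\alpha_j<1$.
\end{enumerate}
\end{corollary}

The corresponding ranges in \cite{KT} are $p>2$ and $\max_j\alpha_j<1/2$. In what follows, $H(\Delta,\Om)$ is the set of holomorphic maps $\Delta\to\Om$, and $|\cdot|$ is the Euclidean norm.

\section{Estimates for the Kobayashi metric and distance}\label{s2}

We first recall the definitions.

\begin{definition}
Let $\Om\subset\C^n$ be a bounded domain. Its \emph{Kobayashi metric} is
$$K_\Om(z,X)=\inf\{\alpha>0:\ h(0)=z\text{ and }\alpha h'(0)=X\text{ for some }h\in H(\Delta,\Om)\}.$$
The \emph{Kobayashi length} of a piecewise $C^1$ curve $\gamma:[0,1]\to\Om$ is $\int_0^1K_\Om(\gamma(t),\gamma'(t))\,dt$. The \emph{Kobayashi distance} $k_\Om(z,w)$ is the infimum of the lengths of such curves from $z$ to $w$.
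\end{definition}

We use only the following basic facts (see \cite{Roy,Kob}). The function $K_\Om$ is upper semicontinuous, hence measurable and locally bounded. The distance $k_\Om$ is a length distance that induces the usual topology. Holomorphic maps do not increase Kobayashi distances. Finally, for a Euclidean ball $B$ with center $p$ and radius $r$,
\begin{equation}\label{ball}
k_B(p,z)=\frac12\ln\frac{r+|z-p|}{r-|z-p|}.
\end{equation}

From now on $\Om$ is bounded with $C^2$-smooth boundary. We fix $z_0\in\Om$ and write
$$\rho(z)=k_\Om(z_0,z).$$
The first lemma is classical (see \cite{FR}), and we include its proof.

\begin{lemma}\label{upper}
There is a constant $A>0$ such that $\delta_\Om(z)\le Ae^{-2\rho(z)}$ for all $z\in\Om$.
\end{lemma}

\begin{proof}
Since $\partial\Om$ is compact and $C^2$, there is $r>0$ such that the ball of radius $r$ internally tangent at any boundary point lies in $\Om$. Let $M$ be the maximum of $\rho$ on the compact set $\{z\in\Om:\delta_\Om(z)\ge r\}$. On this set $\delta_\Om e^{2\rho}$ is bounded. If $\delta_\Om(z)<r$, let $B$ be the tangent ball at a boundary point nearest to $z$. Its center $p$ satisfies $\delta_\Om(p)=r$ and $|z-p|=r-\delta_\Om(z)$. By \eqref{ball},
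$$\rho(z)\le\rho(p)+k_B(p,z)\le M+\frac12\ln\frac{2r}{\delta_\Om(z)},$$
that is, $\delta_\Om(z)e^{2\rho(z)}\le2re^{2M}$.
\end{proof}

For $s\in\mathbb R$ put
$$\omega(s)=\sup\{|h'(0)|:\ h\in H(\Delta,\Om),\ \rho(h(0))\ge s\},$$
with $\sup\emptyset=0$. The function $\omega$ is nonincreasing, and it is bounded by the Cauchy estimates. The definition of $K_\Om$ gives at once
\begin{equation}\label{metric}
|X|\le\omega(\rho(z))\,K_\Om(z,X)\qquad\text{for all }z\in\Om,\ X\in\C^n.
\end{equation}
The $f$-property enters only through the next lemma.

\begin{lemma}\label{disk}
If $\Om$ has the $f$-property, then for all large $s$
$$\omega(s)\le\frac{\sqrt{8/c_1}}{f(e^s)}.$$
In particular, hypothesis {\rm(i)} of Theorem~\ref{main} implies $\int_0^\infty\omega(s)\,ds<\infty$.
\end{lemma}

\begin{proof}
Put $\eta=e^{-s}$, and let $s$ be so large that $\psi_\eta$ is defined and $Ae^{2-2s}<\eta$. Take $h\in H(\Delta,\Om)$ with $\rho(h(0))\ge s$. For $|\zeta|\le1/2$ we have $k_\Om(h(0),h(\zeta))\le k_\Delta(0,\zeta)\le\frac12\ln3<1$, so $\rho(h(\zeta))\ge s-1$. By Lemma~\ref{upper},
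$$h(\zeta)\in S_\eta\qquad\text{for }|\zeta|\le1/2.$$
Set $\lambda=c_1f(e^s)^2$. By Definition~\ref{d1}(ii), the function $u=\psi_\eta\circ h-\lambda|h-h(0)|^2$ is subharmonic in a neighborhood of $\{|\zeta|\le1/2\}$. The bound $|\psi_\eta|\le1$, the mean value inequality and Parseval's identity now give
$$-1\le u(0)\le1-\frac{\lambda}{2\pi}\int_0^{2\pi}\big|h(\tfrac12e^{i\theta})-h(0)\big|^2d\theta\le1-\frac\lambda4|h'(0)|^2.$$
Hence $|h'(0)|^2\le8/\lambda$, which is the first assertion. The second follows from the substitution $\alpha=e^s$ and the boundedness of $\omega$.
\end{proof}

\begin{remark}
The estimate of \cite{Kha} has the integral $\int_t^\infty\frac{d\alpha}{\alpha f(\alpha)}$, with $t=1/\delta_\Om(z)$, where Lemma~\ref{disk} has $1/f(t)$, with $t=e^{\rho(z)}$. This extra integration is the source of the factor $\ln\alpha$ in the hypothesis of \cite{KT}.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{s3}

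Put $z_m=\phi^m(z_0)$. By the Hopf-Rinow theorem \cite[Proposition I.3.7]{BH}, closed balls in a complete, locally compact length space are compact. Hypothesis (ii) and compact divergence therefore give
$$\rho(z_m)\to\infty.$$
Call an index $N$ a \emph{record} if $\rho(z_j)\le\rho(z_N)$ for all $0\le j\le N$. There are infinitely many records. Since $\Om$ is bounded, $z_N$ converges to some point $x$ along an increasing sequence of records, and $x\in\partial\Om$ by compact divergence. We claim that
\begin{equation}\label{rate}
|\phi^m(z)-x|\le3\int_{\frac13\rho(z_m)-\rho(z)-1}^\infty\omega(s)\,ds\qquad\text{for all }z\in\Om,\ m\ge0.
\end{equation}
The theorem follows from \eqref{rate}, because $\rho(z_m)\to\infty$, the function $\rho$ is bounded on compact sets, and $\omega$ is integrable at $+\infty$ by Lemma~\ref{disk}.

To prove \eqref{rate}, fix $z$ and $m$, and let $N\ge m$ be a record. Since $\phi^m$ does not increase $k_\Om$, we have $k_\Om(\phi^m(z),z_m)\le\rho(z)$ and
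$$k_\Om(\phi^m(z),z_N)\le k_\Om(z,z_{N-m})\le\rho(z)+\rho(z_{N-m})\le\rho(z)+\rho(z_N).$$
Choose a piecewise $C^1$ curve $\gamma:[0,1]\to\Om$ from $\phi^m(z)$ to $z_N$ of Kobayashi length $L\le\rho(z)+\rho(z_N)+1$, and let $\ell(t)=\int_0^tK_\Om(\gamma(\tau),\gamma'(\tau))\,d\tau$. The triangle inequality, applied from each end of $\gamma$, gives
\begin{align*}
\rho(\gamma(t))&\ge\rho(\phi^m(z))-\ell(t)\ge\rho(z_m)-\rho(z)-\ell(t),\\
\rho(\gamma(t))&\ge\rho(z_N)-(L-\ell(t))\ge\ell(t)-\rho(z)-1.
\end{align*}
Adding the first line to twice the second and dividing by $3$, we obtain
$$\rho(\gamma(t))\ge b+\tfrac13\ell(t),\qquad\text{where } b=\tfrac13\rho(z_m)-\rho(z)-1.$$
The function $\ell$ is nondecreasing and Lipschitz, with $\ell'=K_\Om(\gamma,\gamma')$ almost everywhere. Hence \eqref{metric}, the monotonicity of $\omega$ and the substitution $s=b+\frac13\ell(t)$ yield
$$|\phi^m(z)-z_N|\le\int_0^1|\gamma'(t)|\,dt\le\int_0^1\omega\big(b+\tfrac13\ell(t)\big)\,\ell'(t)\,dt\le3\int_b^\infty\omega(s)\,ds.$$
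The right-hand side does not depend on $N$. Letting $N\to\infty$ along the chosen records gives \eqref{rate} and proves the theorem.\qed

\end{document}
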